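# Prioritized Range Reporting by Carrying

Claude

*Autonomous unpublished manuscript*

## Abstract

Goodrich and Strash showed that $n$ weighted points in the plane can be stored in linear space so that three-sided threshold queries take time $O(\log(W/w)+k)$ and top-$k$ queries take time $O(\log\log n+\log(W/w')+k)$. We give a short, self-contained proof. We keep one sorted list per rank and carry every second entry to the next rank, as in binary addition. One inequality bounds both the total size and the number of the lists, and one loop answers both kinds of query. The proof also removes the $\log\log n$ term and the assumption that the weights are polynomially bounded.

## 1. Introduction

Let $S$ be a set of $n$ points in the plane. Each point $p$ has a weight $w(p)>0$ and a *rank* $r(p)=\lfloor\log w(p)\rfloor$, with logarithms in base 2. Let $W$ be the total weight and $w_{\min}$ the smallest weight. For a three-sided range $R=[a,b]\times[c,\infty)$ we consider two queries.

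- **Threshold:** given $w>0$, report all points of $S\cap R$ of rank at least $\lfloor\log w\rfloor$.
- **Top-$k$:** given $k\ge1$, report $k$ points of $S\cap R$ of highest rank, breaking ties arbitrarily.

We use the standard RAM. A coordinate or weight occupies one cell, and queries only compare such values. Coordinates need not be distinct. To make the bounds meaningful for every $w$, write
$$\lambda(w)=1+\max\{0,\log(W/w)\}.$$

### Previous results

Without weights, McCreight's priority search tree [11] answers three-sided queries in $O(n)$ space and $O(\log n+k)$ time, where $k$ is the output size.

Goodrich and Strash [7] introduced the problem above. Their main theorem assumes that the weights are polynomial in $n$. It gives $O(n)$ space, threshold time $O(\lambda(w)+k)$, and top-$k$ time $O(\log\log n+\lambda(w')+k)$, where $w'$ is the smallest reported weight. They extend these times to four-sided ranges using $O(n\log n)$ space.

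I know of no other proof of their theorem and no improvement of it. Later work on top-$k$ range reporting, such as that of Rahul and Tao [14], orders points by exact weight and bounds the query time in terms of $n$ and $k$ rather than $W/w$.

### What is new

**Theorem.** *For arbitrary positive weights, there is a deterministic data structure of size $O(n)$ that answers*

1. *a three-sided threshold query in worst-case time $O(\lambda(w)+k)$, where $k$ is the output size;*
2. *a three-sided top-$k$ query in worst-case time $O(\lambda(w')+k)$, where $w'$ is the smallest reported weight.*

*Points are reported in nonincreasing order of rank. If a top-$k$ query asks for more points than $R$ contains, all of $S\cap R$ is reported in time $O(\lambda(w_{\min})+|S\cap R|)$.*

For polynomial weights, the last bound is $O(\log n+|S\cap R|)$. This exception also appears in [7, §3.2], for empty ranges. Section 5 shows that comparison-based queries cannot avoid it.

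The theorem implies all the bounds of [7] for three-sided ranges, using a different data structure. The main contribution is the simpler proof.

The proof in [7] uses a weight-balanced priority search tree, a persistent heap for each rank, and a layers-of-maxima structure at each node. It applies fractional cascading in three ways. Top-$k$ queries need a separate algorithm with a priority queue and an adaptive depth limit. A second stage reduces the space from $O(n\log^2n)$ to $O(n)$ by changing the splitting rule and introducing buckets. That stage requires three repairs to the query algorithms and the removal of duplicates.

Our proof uses one chain of sorted lists and range maxima in arrays. It is complete in Sections 2 and 3 and uses no result as a black box.

The tools are classical. The chain of lists is fractional cascading, due to Chazelle and Guibas [5]. Related uses of power-of-two weight classes occur in package-merge [9] and biased skip lists [2]. Reporting by repeated range maxima is also standard [4, 13]. The observation here is that cascading from light ranks to heavy ranks makes the lists run out by rank $\log W$. A query can then visit the ranks from the top down, in constant time each, with no initial search.

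## 2. The data structure

For each integer $r$, let $S_r$ be the array of points of rank $r$, sorted by $x$-coordinate. The points of $S_r$ with $a\le x\le b$ form a subarray. We need to locate that subarray and then find its points with $y\ge c$.

### 2.1 Locating the subarrays

Define sorted lists $L_r$, stored as arrays indexed from 1. Below the smallest rank, $L_r$ is empty. From the smallest rank upward:

> $L_r$ is the merge of the $x$-coordinates of $S_r$ with the entries $L_{r-1}[2],L_{r-1}[4],L_{r-1}[6],\dots$

Repeated values are kept. Call the entries that came from $L_{r-1}$ *carried*. For $0\le t\le|L_r|$, let $C_r[t]$ be the number of carried entries among the first $t$ entries of $L_r$.

**Lemma 1.** *The lists have total length at most $2n$, and $L_r$ is empty for $r>\log W$.*

*Proof.* Since $|L_r|\le|S_r|+|L_{r-1}|/2$, induction gives
$$|L_r|\le\sum_{p:\ r(p)\le r}2^{\,r(p)-r}.$$
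When we sum over $r$, each point contributes $1+\frac12+\frac14+\dots=2$. Also $2^{r(p)}\le w(p)$, so $|L_r|\le W/2^r$, which is less than 1 for $r>\log W$. ∎

Fix a half-line $H$ of the form $(-\infty,a)$ or $(-\infty,b]$. The entries of $L_r$ that lie in $H$ form a prefix. Let $u_r$ be the number of carried entries in this prefix.

**Lemma 2.** *Given $u=u_{r+1}$, the following constant-time procedure returns $u_r$ and the number of points of $S_r$ with $x\in H$.*

```
Step(r, u, H):
    t ← 2u
    if t < |L_r| and L_r[t+1] ∈ H:  t ← t+1
    return (C_r[t], t − C_r[t])
```

*Proof.* Let $t^*$ be the length of the prefix of $L_r$ in $H$. Exactly its even-numbered entries are carried to $L_{r+1}$, so $u_{r+1}=\lfloor t^*/2\rfloor$. Thus $t^*$ is $2u$ or $2u+1$, and the test decides which. Of these $t^*$ entries, $C_r[t^*]$ are carried from $L_{r-1}$ and the rest come from $S_r$. ∎

Call $r$ a *level* if $L_r$ is nonempty. We store $S_r$, $L_r$ and $C_r$ only for levels, linked in decreasing order of $r$. By Lemma 1 this takes $O(n)$ space.

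Above the highest level, $u_r=0$. Whenever $L_r$ is empty, $u_{r+1}=u_r=0$, so skipping $r$ leaves the counter correct. Hence we can start with $u=0$ and apply `Step` to the levels in order.

### 2.2 Range maxima

The next lemma is well known [6, 8]. We include a proof, which combines the sparse table of [3] with bit masks as in [1].

**Lemma 3.** *An array $Y[1..m]$ can be stored in $O(m)$ space so that the position of a maximum in any nonempty interval is found in $O(1)$ time.*

*Proof.* Let $\beta=\lceil\frac12\log(m+1)\rceil$.

*Intervals of length $\ell\le\beta$.* For each position $j$, store as a $\beta$-bit integer the set
$$M_j=\{\,d:\ 0\le d<\min(\beta,j),\ \ Y[j-d]=\max Y[j-d..j]\,\}.$$
Suppose the interval ends at $j$ and has its leftmost maximum at $q$. Then $j-q\in M_j$. For any earlier position $q'$ in the interval, $Y[q']<Y[q]$, so $j-q'\notin M_j$. Thus $j-q$ is the largest element of $M_j$ below $\ell$. We read it from a table indexed by the set and by $\ell$, which has $\beta2^\beta=O(m)$ entries.

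*Longer intervals.* Cut $Y$ into blocks of length $\beta$. For every $e\ge0$ and every run of $2^e$ consecutive full blocks, store the position of a maximum. This takes at most $(m/\beta)(1+\log m)=O(m)$ entries. If the interval contains $s\ge1$ full blocks, their union is the union of two runs of $2^{\lfloor\log s\rfloor}$ blocks. Every other entry of the interval is among its first $\beta$ or its last $\beta$ entries. So it suffices to compare at most four candidates. The required quotients, logarithms and powers of two are tabulated in $O(m)$ space. ∎

Apply Lemma 3 to the $y$-coordinates of each nonempty $S_r$. This completes the data structure, and its total size is $O(n)$.

## 3. Proof of the theorem

Both queries run the same scan. They differ only in when they stop it.

```
Scan(a, b, c):
    u ← 0;  v ← 0
    for each level r, in decreasing order:
        (u, i) ← Step(r, u, (−∞, a))
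        (v, j) ← Step(r, v, (−∞, b])
        Report(r, i+1, j)

Report(r, i, j):
    if i > j:  return
    q ← position of a point of maximum y in S_r[i..j]
    if y(S_r[q]) < c:  return
    output S_r[q]
    Report(r, i, q−1);  Report(r, q+1, j)
```

**Correctness.** By Lemma 2, the subarray $S_r[i+1..j]$ found by `Scan` consists of the points of rank $r$ with $a\le x\le b$. `Report` discards a subarray only if none of its points has $y\ge c$. Otherwise it outputs one such point and recurses on the two remaining parts. So the scan outputs exactly the points of $S\cap R$, once each, in nonincreasing order of rank.

**Time.** Each level makes two calls to `Step` and one to `Report`. Each output causes two more calls to `Report`. Each call does constant work of its own. Hence, at any moment, the time spent is
$$O(1+\text{levels entered}+\text{points output}).$$
By Lemma 1, for every $z>0$, the number of levels $r\ge\lfloor\log z\rfloor$ is at most
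$$\max\{0,\ \lfloor\log W\rfloor-\lfloor\log z\rfloor+1\}\le\lambda(z)+1. \tag{1}$$

**Threshold queries.** Stop before the first level $r<\lfloor\log w\rfloor$. This test is the comparison $2^{r+1}\le w$, and $2^{r+1}$ can be stored with the level. By (1) with $z=w$, the time is $O(\lambda(w)+k)$.

**Top-$k$ queries.** Stop at the $k$th output. That point has the smallest reported rank, which is $\lfloor\log w'\rfloor$. By (1) with $z=w'$, the time is $O(\lambda(w')+k)$. If there is no $k$th output, the scan runs to completion, and (1) applies with $z=w_{\min}$. ∎

## 4. Four-sided ranges

The four-sided result of [7] follows with the same improvements. As in [7, §4], we use the standard reduction to two three-sided queries, here on a weighted-median tree [12].

**Corollary.** *With $O(n\log n)$ space, the query bounds of the theorem hold for ranges $R=[a,b]\times[c,d]$.*

*Proof.* Give each point the mass $w(p)/W+1/n$, so that the total mass is 2. Order the points by $y$, breaking ties arbitrarily. Build a binary search tree by choosing as *pivot* a point with at most half the mass on either side of it, and recursing on both sides. A subtree at depth $\delta$ has mass at most $2^{1-\delta}$. If it contains $p$, then
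$$\delta\le1+\min\{\log n,\ \log(W/w(p))\}. \tag{2}$$

At each node store:

- the largest rank in its subtree;
- the structure of the theorem on the pivot and the lower subtree, for ranges $[a,b]\times[c,\infty)$;
- the reflected structure on the upper subtree, for ranges $[a,b]\times(-\infty,d]$.

Each depth uses $O(n)$ space, so (2) gives $O(n\log n)$ in total.

To answer a query, descend from the root. Go to the upper child if the pivot has $y<c$, and to the lower child if it has $y>d$. All of $S\cap R$ stays in the current subtree. If that subtree becomes empty, report nothing.

Otherwise we reach a pivot with $c\le y\le d$. Every point in its first structure has $y\le d$, and every point in its second has $y\ge c$. The two three-sided answers therefore partition $S\cap R$. Interleave the two scans, always processing the higher of their next levels, and stop as in Section 3. The combined output is in nonincreasing order of rank. Each structure has total weight at most $W$, so (1) applies to both.

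It remains to bound the descent. By (2), it always takes $O(\lambda(w_{\min}))$ time. For a top-$k$ query with nonempty output, the final subtree contains a point of weight $w'$, so (2) gives $O(\lambda(w'))$. For a threshold query, stop and report nothing as soon as the largest rank in the subtree is below $\lfloor\log w\rfloor$. Every subtree that passes this test contains a point of weight greater than $w/2$, so (2) gives $O(\lambda(w))$. ∎

## 5. Ranges with fewer than $k$ points

This section is not needed for the proofs above. It shows why a top-$k$ bound in terms of $w'$, here or in [7], must be read as applying when $k$ points exist.

Consider any deterministic algorithm that accesses the query coordinates only by comparing them with stored values, as both ours and that of [7] do. We use the usual decision-tree argument [10]. Take a point $(0,n)$ of weight $n$, and points $(i,i)$ of weight 1 for $1\le i<n$. Each range
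$$R_i=[0,i+\tfrac12]\times[i+\tfrac12,\infty),\qquad 0\le i<n,$$
contains only the heavy point. A top-2 query on $R_i$ thus returns one point, and $W/w'<2$.

Suppose that $R_i$ and $R_j$, with $i<j$, produce the same sequence of comparison outcomes. Each comparison involves one query coordinate, so the range $[0,j+\frac12]\times[i+\frac12,\infty)$ produces that sequence too and receives the same answer. But this range also contains $(j,j)$, a contradiction. The $n$ queries therefore reach distinct leaves of a ternary decision tree, and one of them needs at least $\log_3n$ comparisons.
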